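# Current reversal of soliton ratchets in asymmetric potentials at any damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mean velocity of a kink in the damped, ac-driven asymmetric double sine-Gordon equation from the field equation itself, with proven error bounds. For fast driving or strong damping we obtain a closed expression that holds at finite driving amplitude. We deduce that, for every nonzero asymmetry and every positive damping, a weakly driven kink reverses its direction as the frequency grows. The collective coordinate theory of [Phys. Rev. E **72**, 016610 (2005)] predicts no such reversal. We locate the reversal explicitly at strong damping and at large amplitude. When the asymmetry parameter exceeds about 0.689, the reversal can occur arbitrarily far below the phonon band.

## I. Introduction

A force of zero mean can transport a topological soliton if the potential or the force lacks a suitable symmetry [1,2]. The standard example with an asymmetric potential is the asymmetric double sine-Gordon equation (ADSGE) of Salerno and Quintero [3]. Their simulations, and those of Ref. [4], showed a steady drift, a resonance at the internal mode, and current reversals at low or moderate damping.

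The closest earlier work is that of Quintero, Sánchez-Rey and Salerno [5]. They used two collective coordinates (CC), the position and the width of the kink, to obtain the mean velocity to second order in the amplitude. The sign of their formula depends only on the asymmetry parameter $\lambda$. They found it accurate for weak drives well below the phonon band, and attributed reversals to phonons excited by strong forcing.

Other work has treated biharmonic forces [6,7], dressed kinks [8], constraints imposed by symmetry [9], lattices [10], and the averaged potential produced by a fast drive [11]. For Brownian particles, reversals with frequency and high-frequency expansions of the current are well known [12,13]. We know of no corresponding result for the ADSGE kink.

Our purpose is to determine the mean velocity $V$ without an ansatz for the profile. Let $\alpha$ be the damping, and let $\epsilon$ and $\omega$ be the amplitude and frequency of the force. We derive an explicit law for $V$ at large $\alpha\omega$, in which $\epsilon$ need not be small, and prove the following.

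**(i)** For every $\lambda\ne0$, every $\alpha>0$ and all small $\epsilon$, the drift has opposite directions at low and high frequency.

**(ii)** For $|\lambda|>\lambda_*\approx0.689$ and large $\alpha$, the reversal occurs at a frequency of order $1/\alpha$.

**(iii)** At fixed amplitude and strong damping, reversals at frequencies of order one lie on an explicit hyperbola in the $(\omega,\epsilon)$ plane.

**(iv)** At fixed damping and large amplitude, the current reverses at an explicit value of $\omega/\epsilon$.

Three of our tools are known. These are modulation and energy estimates for kinks and fronts [14], the vanishing of the mean field momentum [6,7,15], and the calculation of a second-order force from the full linear response [16].

Section II introduces the model. In Section III we construct the drifting kink and find its velocity for weak drives. Section IV derives the finite-amplitude law. Section V evaluates its coefficients and proves **(i)**–**(iv)**, and Section VI gives our conclusions.

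## II. The Model

We consider

$$\phi_{tt}+\alpha\phi_t-\phi_{xx}+U'(\phi)=f(t)\equiv\epsilon\sin(\omega t+\theta_0),\qquad U=C-\cos\phi+\tfrac\lambda2\sin2\phi, \tag{1}$$

on the real line. Put $A=\sqrt{1+8\lambda^2}$ and $\phi_0=\arcsin[(1-A)/4\lambda]$. The condition $U(\phi_0)=0$ gives $C=[(A+3)^3/(32(A+1))]^{1/2}$. The phonon band starts at $m$, where $m^2=U''(\phi_0)=A\cos\phi_0$.

In terms of $y=-\cot[(\phi-\phi_0)/2]$,

$$2U=4m^2\,\frac{(y+p)^2+\ell^2}{(1+y^2)^2},\qquad p=-\frac{\sin\phi_0}{m^2},\qquad \ell=\frac1{m^2}\sqrt{\frac{A+1}{2}}. \tag{2}$$

The static kink, which solves $K'=\sqrt{2U(K)}$, is therefore [3]

$$K(x)=\phi_0+\pi+2\arctan(\ell\sinh mx-p). \tag{3}$$

Let $Q=U''(K)$ and $L=-\partial_x^2+Q$. The positive function $K'$ is the ground state of $L$, with eigenvalue zero, and the essential spectrum is $[m^2,\infty)$. Hence $(\eta,L\eta)\ge c\|\eta\|_{H^1}^2$ whenever $(\eta,K')=0$. We write $\Pi$ for the projection orthogonal to $K'$.

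Five constants will appear. The first two are the mass of the kink and the offset between its centers of charge and energy,

$$M=\int K'^2dx,\qquad d=\frac1{2\pi}\int xK'dx-\frac1M\int xK'^2dx. \tag{4}$$

The other three are

$$J=\int Q'^3dx,\qquad \mu=\int\left(QQ'^3+\tfrac52Q'Q''^2\right)dx,\qquad N=\int_0^{2\pi}U'''(\phi)^3\,d\phi. \tag{5}$$

We also define

$$z=\omega^2+i\alpha\omega,\qquad \sigma=\frac{\epsilon}{1+|z|}. \tag{6}$$

In this notation the main result of Ref. [5] reads

$$V_{CC}=\frac{2\pi^2d}{M^2}\,\frac{\alpha\epsilon^2}{\alpha^2+\omega^2}\,\frac{\Omega^4}{|\Omega^2-z|^2}, \tag{7}$$

where $\Omega$ is the frequency of the width oscillations.

Since the force also moves the background, we work in the algebras $Y^s$ of functions of the form constant $+\,H^s$, with norms $\|\cdot\|_s$. For functions, $g=O(\varsigma)$ means $\sup_t\|g\|_s\le c_s\varsigma$ for every $s$. Brackets $\langle\cdot\rangle$ denote the average over a period $T=2\pi/\omega$.

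We fix an arbitrary $\alpha_0>0$ and assume $\alpha\ge\alpha_0$. Unless stated otherwise, the positive constants $c,c'$ and those implied by $O$ and $\lesssim$ depend on $U$ and $\alpha_0$, but not on $\alpha,\omega,\epsilon$.

Finally, let $S(g)=-\mathrm{Im}\int\bar g\,g'dx$. This quadratic form is bounded on $Y^1$ and is unchanged when a constant is added to $g$. For a real function $g$ and a complex number $\zeta$,

$$S(\zeta g+\tilde g)=S(\tilde g)+2\,\mathrm{Im}\Big(\bar\zeta\int g'\tilde g\,dx\Big). \tag{8}$$

Sections III and IV apply to any smooth $2\pi$-periodic $U\ge0$ with exactly one zero per period, provided that zero is nondegenerate.

## III. Modulation Analysis

Let $b(t)$ describe the uniform background, so that $\ddot b+\alpha\dot b+U'(\phi_0+b)=f$. By the implicit function theorem, a solution near a translate of $K+b$ can be written uniquely as

$$\phi=b+K(x-X)+\eta(x-X,t),\qquad \phi_t=\dot b+\rho(x-X,t),\qquad (\eta,K')=0, \tag{9}$$

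with $X=X(t)$ and $(\eta,\rho)\in H^1\times L^2$. Equation (1) becomes, without approximation,

$$\eta_t=\Pi\rho+v\,\Pi\eta',\qquad \rho_t=-\alpha\rho-L\eta+v\rho'+\mathcal N, \tag{10}$$

$$v\equiv\dot X=-\frac{(\rho,K')}{M+(\eta',K')},\qquad \mathcal N=U'(K)+Q\eta+U'(\phi_0+b)-U'(K+\eta+b). \tag{11}$$

The nonlinearity in Eq. (1) is smooth and globally Lipschitz. Solutions are therefore global, and the energy identities below extend from smooth data by density.

### A. A linear estimate

Consider

$$\eta_t=\Pi\rho+g_1,\qquad \rho_t=-\alpha\rho-L\eta+g_2, \tag{12}$$

with $\eta$ and $g_1$ orthogonal to $K'$. Put $k=\alpha_0^2/2$ and

$$E=\tfrac12\|\rho\|_0^2+\tfrac12(\eta,L\eta)+\frac k\alpha(\eta,\rho)+\frac k2\|\eta\|_0^2,\qquad D^2=\|\eta\|_1^2+\alpha^2\|\rho\|_0^2 .$$

Then $E$ is equivalent to $\|\eta\|_1^2+\|\rho\|_0^2$, and $E\lesssim D^2$. Without sources, $\dot E=-\alpha\|\rho\|_0^2+(k/\alpha)[\|\Pi\rho\|_0^2-(\eta,L\eta)]$. In general, therefore,

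$$\dot E\le-\frac c\alpha D^2+\Big(L\eta+k\eta+\frac k\alpha\rho,\;g_1\Big)+\Big(\rho+\frac k\alpha\eta,\;g_2\Big). \tag{13}$$

In particular, periodic sources produce a unique periodic solution. The system commutes with $(1+L)^{s/2}$, so a solution that is periodic or starts from zero obeys

$$\sup_t\big(\|\eta\|_{s+1}+\alpha\|\rho\|_{s-1}\big)\lesssim\sup_t\big(\alpha\|g_1\|_{s+1}+\|g_2\|_s\big). \tag{14}$$

The bound on $\alpha\rho$ comes from integrating the second equation in (12). The same estimates hold with $\Pi$ removed and $L$ replaced by $L_0=-\partial_x^2+m^2$, or by the number $m^2$.

The last case applies to the background. Its linear response has amplitude $\epsilon/|m^2-z|\lesssim\sigma$. For small $\sigma$, Eq. (14) and the contraction principle give a periodic solution $b=O(\sigma)$, which we use from now on. By Eq. (13) it attracts nearby uniform solutions exponentially.

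### B. The drifting kink

We first show that small solutions of Eq. (10) stay small. Suppose $\|\eta\|_1\le\nu$, and insert $g_1=v\Pi\eta'$ and $g_2=v\rho'+\mathcal N$ in Eq. (13). The identities

$$(L\eta,\eta')=-\tfrac12(Q'\eta,\eta),\qquad(\rho,\rho')=0,\qquad(\eta,\rho')=-(\eta',\rho)$$

bound the terms containing $v$ by $c'|v|\,\|\eta\|_1D$. Moreover $|v|\lesssim D/\alpha$ and $\|\mathcal N\|_0\lesssim\sigma+\nu D$. For small $\nu$ we obtain $\alpha\dot E\le-cE+c'\sigma^2$, which proves the claim when $\sigma$ is small.

Next take the smooth solution that starts from $\eta=\rho=0$. It has $E\lesssim\sigma^2$. Equation (10) gives $(\partial_t+\alpha)(\rho,K')=O(\sigma)$, so $\alpha v=O(\sigma)$. In the laboratory frame this solution satisfies the $L_0$ version of Eq. (12), with $g_1=vK'$ and $g_2=(m^2-Q)\eta+\mathcal N$. Induction on $s$ in Eq. (14) yields

$$\eta,\ \alpha\rho,\ \alpha v=O(\sigma). \tag{15}$$

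Label this solution by 2 and any other small solution by 1. Their difference $(\eta,\rho)$ satisfies Eq. (12) with

$$g_1=v_1\Pi\eta'+(v_1-v_2)\Pi\eta_2',\qquad g_2=v_1\rho'+(v_1-v_2)\rho_2'+\mathcal N_1-\mathcal N_2 .$$

Here $|v_1-v_2|\lesssim D/\alpha$, $|v_1|\lesssim(\sigma+D)/\alpha$ and $\|\mathcal N_1-\mathcal N_2\|_0\lesssim(\sigma+\nu)D$. With the same identities and Eq. (15), the source terms in Eq. (13) are $\lesssim(\sigma+\nu)D^2/\alpha$. Thus $\alpha\dot E\le-cE$ for the difference.

Comparing solution 2 with its own shift by $T$ shows that its values at times $jT$ form a Cauchy sequence. The limit is a periodic solution of Eq. (10), which obeys Eq. (15) and attracts all small solutions. A small change in the initial background only adds an exponentially decaying term to $\mathcal N$. Setting $V=\langle v\rangle$, we have proved the following.

*There is $\sigma_0>0$ such that, for $\sigma\le\sigma_0$, Eq. (1) has a solution $\phi=\Phi(x-Vt,t)$, with $\Phi$ of period $T$ in its second argument. Every solution starting in a fixed $Y^1\times Y^0$ neighborhood of $(K+b(0),\dot b(0))$ converges exponentially to a translate of it.*

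It follows that $V$ is independent of $\theta_0$. It is continuous in $(\alpha,\omega,\epsilon)$, because it is the locally uniform limit of $T^{-1}\int_{jT}^{(j+1)T}v_2\,dt$.

### C. Weak drive

The momentum $P=-\int\phi_x\phi_t\,dx$ satisfies $\dot P=-\alpha P-2\pi f$. Hence $\langle P\rangle=0$ on the periodic solution. Since $P=-(K'+\eta',\rho)-2\pi\dot b$, Eq. (11) gives

$$MV=\big\langle(\eta',\rho-vK')\big\rangle. \tag{16}$$

Expand Eq. (10) and the background equation in $(b,\eta,\alpha\rho)$. Applying Eqs. (14) and (15) to the successive remainders writes each variable as a sum of three parts:

- a linear response of size $O(\sigma)$, containing only the first harmonic;
- a quadratic response of size $O(\sigma^2)$, containing only harmonics 0 and 2;
- a remainder $O(\sigma^3)$.

The cubic terms in Eq. (16) therefore average to zero. Up to $O(\sigma^4/\alpha)$, we may evaluate that equation on the linear response, which we mark by a superscript $(1)$.

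Let $X^{(1)}$ be the primitive of $v^{(1)}$ with zero mean. The function $\varphi=b^{(1)}+\eta^{(1)}-X^{(1)}K'$ satisfies $\varphi_t=\dot b^{(1)}+\rho^{(1)}$ and $\varphi_{tt}+\alpha\varphi_t+L\varphi=f$. Integrating by parts in $t$ turns the quadratic part of Eq. (16) into $\langle\int\varphi_x\varphi_t\,dx\rangle$. Therefore, uniformly in the frequency,

$$V=\frac{\epsilon^2\omega}{2M}\,S(u)+O(\sigma^4/\alpha),\qquad u=(L-z)^{-1}1 . \tag{17}$$

Here $u=(m^2-z)^{-1}[1-(L-z)^{-1}(Q-m^2)]$ belongs to every $Y^s$.

Near $z=0$ we have $u=-2\pi K'/(Mz)+u_\perp(z)$. The function $u_\perp$ is analytic, real for real $z$, and satisfies $Lu_\perp(0)=1-2\pi K'/M$. From $L(xK')=-2K''$ we get $\int K''u_\perp(0)\,dx=-\pi d$. Also $S(u_\perp)=O(\mathrm{Im}\,z)$. Equation (8) now gives, for small $|z|$ and $\epsilon$,

$$V=\frac{\alpha\epsilon^2}{\alpha^2+\omega^2}\left[\frac{2\pi^2d}{M^2}+O(|z|+\epsilon^2)\right]. \tag{18}$$

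Thus the CC formula (7) is asymptotically exact in this limit.

## IV. Fast Driving and Strong Damping

We now allow finite amplitudes. Fix any $\kappa>0$, on which the constants may also depend. Assume that $\epsilon^2\le\kappa|z|$ and that $\beta\equiv\alpha\omega$ is large. Define

$$\delta=1/|z|,\qquad a=\epsilon\delta,\qquad \gamma=a+\delta .$$

Then $\sigma\le a$ and $\gamma^2\lesssim\delta\le1/\beta$, so the drifting kink exists. We use $\gamma^2\lesssim\delta$ repeatedly to simplify errors, and write $U_j=U^{(j)}(K)$.

### A. Size of the harmonics

Let $h=a\cos\tau$, with $\tau=\omega t+\text{const}$, solve $\ddot h+\alpha\dot h=f$. With $\xi=x-Vt$, decompose

$$\Phi=\Phi_0(\xi)+h+\chi,\qquad \chi=\mathrm{Re}\sum_{n\ge1}\chi_n(\xi)e^{-in\tau}.$$

By Eq. (15), $X-Vt$ oscillates by $O(a/\beta)$. After a choice of origin, $\Phi-K$ and $\chi$ are therefore $O(a)$, and $(\Phi_0-K,K')=0$. Since $(\partial_t+\alpha)(\dot b-\dot h)=O(a)$, we also have $\chi_t=\dot b-\dot h+\rho+V\Phi_\xi=O(a/\alpha)$.

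The identity $\langle P\rangle=0$ now reads

$$V\Big\langle\int\Phi_\xi^2\,d\xi\Big\rangle=\Big\langle\int\chi_\xi\chi_t\,d\xi\Big\rangle=\frac\omega2\sum_{n\ge1}nS(\chi_n). \tag{19}$$

It shows that $\alpha V=O(a^2)$. The time average of Eq. (1) at fixed $\xi$ then gives $L(\Phi_0-K)=O(a^2)$. Hence $\Phi_0=K+O(a^2)$ and $\langle\int\Phi_\xi^2\,d\xi\rangle=M+O(a^2)$.

Write $U'(\Phi_0+h)=\sum F_n\cos n\tau$, where the $F_n$ are real. Let $G_n$ be the harmonics of $G=U'(\Phi)-U'(\Phi_0+h)-\chi''$. With $z_n=n^2\omega^2+in\beta$, Eq. (1) gives

$$z_n\chi_n=F_n+G_n+R_n,\qquad R_n=(2in\omega-\alpha)V\chi_n'+V^2\chi_n''. \tag{20}$$

We have $|z_n|\ge n/\delta$ and $n\|R_n/z_n\|_s\lesssim(|V|/\omega)\|\chi_n\|_{s+2}$. By Parseval's identity, a bound on the right side of Eq. (20) thus gives a bound on $(\sum n^2\|\chi_n\|_s^2)^{1/2}$. All estimates of $\chi$ below hold in this norm, which controls both $\sup_t\|\chi\|_s$ and the sum in Eq. (19).

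Since $|V|/\omega\lesssim a^2/\beta\lesssim\delta$, Eq. (20) first gives $\chi=O(a\delta)$. Equation (19) then improves the velocity bound to $|V|/\omega\lesssim a^2\delta^2$. Consequently the terms $R_n$ contribute only $O(a^3\delta^3)$ to $\chi$, and

$$G=-\chi''+U''(\Phi_0+h)\chi+\tfrac12U'''(\Phi_0)\chi^2+O(a^3\delta^2)=O(a\delta). \tag{21}$$

The harmonics $n\ge j$ of $U'(\Phi_0+h)$ are $O(a^j)$, and each factor $h$ shifts a harmonic by one. Using Eqs. (20) and (21) alternately, we find for the parts with $n\ge2$ and $n\ge3$

$$\chi_{\ge2},\,G_{\ge2}=O(a\gamma\delta),\qquad \chi_{\ge3},\,G_{\ge3}=O(a\gamma^2\delta). \tag{22}$$

Since $F_1=aQ+O(a^3)$ and $F_2=a^2U_3/4+O(a^4)$, it also follows that

$$\chi_1=\frac{aQ}{z}+O(a\delta^2),\qquad \chi_2=\frac{a^2U_3}{4z_2}+O(a\gamma\delta^2). \tag{23}$$

### B. The velocity

We evaluate the sum in Eq. (19) with an error $O(a^2\gamma^2\delta^4)$. Because $F_n$ is real, $S(F_n/z_n)=0$. By Eq. (22), all harmonics $n\ge3$ together contribute $O(a^2\gamma^4\delta^3)$, which is within this error.

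For the second harmonic, inserting Eq. (23) in Eq. (21) gives

$$z_2\chi_2=F_2+\frac{a^2}4\Big(\frac{LU_3}{z_2}+\frac{2QU_3}{z}\Big)+O(a\gamma\delta^2).$$

Changing the integration variable to $\phi$ and integrating by parts,

$$\int U_3'\,LU_3\,dx=\int U_3'\,QU_3\,dx=\int_0^{2\pi}U''U'''U''''d\phi=-N/2 .$$

Define

$$r=\frac{|z|^2}{|z_2|^2}=\frac{\alpha^2+\omega^2}{4(\alpha^2+4\omega^2)},$$

so that $\mathrm{Im}\,z^{-1}=-\beta\delta^2$ and $\mathrm{Im}\,z_2^{-1}=-2r\beta\delta^2$. Equation (8) yields

$$2S(\chi_2)=\tfrac14a^2\beta\delta^6\,N r(1+r)\epsilon^2+O(a^2\gamma^2\delta^4). \tag{24}$$

For the first harmonic, put $\psi=z\chi_1/a$ and

$$q=\frac{F_1}{a}=\Big(U''+\frac{a^2}8U''''\Big)(\Phi_0)+O(a^4),\qquad \mathcal L=-\partial_\xi^2+\Big(U''+\frac{a^2}4U''''\Big)(\Phi_0).$$

Equations (21) and (22) give

$$G_1=\mathcal L\chi_1+\tfrac12aU_3\chi_2+\tfrac18a^2U_4\bar\chi_1+O(a\gamma^2\delta^2).$$

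Here we used the fact that $h^3\chi$ and $\chi^2$ reach the first harmonic only through $\chi_{\ge2}$. Substituting Eq. (23) in the second and third terms and iterating Eq. (20), we obtain

$$\psi=q+\frac{\mathcal Lq}{z}+\frac{L^2Q}{z^2}+\frac{L^3Q}{z^3}+\frac{a^2}8\Big(\frac{U_4Q}{\bar z}+\frac{U_3^2}{z_2}\Big)+O(\gamma^2\delta^2). \tag{25}$$

As $q$ is real, $S(\psi)=2\,\mathrm{Im}\int q'(\psi-q)\,d\xi+S(\psi-q)$. A second use of Eq. (8) gives

$$S(\psi-q)=2\delta^2\,\mathrm{Im}\,z^{-1}\int(LQ)'L^2Q\,dx+O(\gamma^2\delta^2).$$

Since $\Phi_0$ increases by $2\pi$ across the line, the change of variable to $\phi$ gives

$$\int q'\mathcal Lq=-\frac{a^2N}{16}+O(a^4),\qquad \int Q'U_4Q=-\frac N2,\qquad \int Q'U_3^2=N .$$

The first two of these contributions cancel in $S(\psi)$, because $1/z+1/\bar z$ is real.

For the remaining terms we use $(Lg)'=Lg'+Q'g$, together with $LQ=Q^2-Q''$ and $L^2Q=Q^3-3QQ''-2Q'^2+Q''''$. With $B=\int Q'L^3Q$, integration by parts gives

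$$\int Q'L^2Q=-\int QQ'\,LQ=-\frac J2,\qquad \int(LQ)'L^2Q=B+\int QQ'L^2Q=B+\mu .$$

Therefore

$$S(\psi)=-J\,\mathrm{Im}\,z^{-2}+2B\,\mathrm{Im}\,z^{-3}+2(B+\mu)\delta^2\,\mathrm{Im}\,z^{-1}+\tfrac14a^2N\,\mathrm{Im}\,z_2^{-1}+O(\gamma^2\delta^2).$$

Now $\mathrm{Im}\,z^{-2}=-2\omega^2\beta\delta^4$ and $\mathrm{Im}\,z^{-3}=\beta\delta^4(1-4\omega^4\delta^2)$, so

$$S(\chi_1)=a^2\beta\delta^6\left[2J\omega^2-2\mu-8B\omega^4\delta^2-\tfrac12Nr\epsilon^2\right]+O(a^2\gamma^2\delta^4). \tag{26}$$

We insert Eqs. (24) and (26) in Eq. (19). The errors are collected using $\gamma=(1+\epsilon)\delta$, $a^2\lesssim1/\beta$ and $\omega^4\delta^2\le\omega^2/\beta$. This proves the following law.

*For every $\kappa>0$ there is $\beta_0$ such that, if $\alpha\ge\alpha_0$, $\alpha\omega\ge\beta_0$ and $\epsilon^2\le\kappa|z|$, then*

$$V=\frac{\alpha\epsilon^2}{M\omega^6(\alpha^2+\omega^2)^4}\left[J\omega^2-\mu-\frac N8r(1-r)\epsilon^2+O\Big(\frac{1+\omega^2+\epsilon^2}{\alpha\omega}\Big)\right]. \tag{27}$$

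## V. Current Reversal and Discussion

### A. Coefficients for the ADSGE

Put $\phi=\pi/2+\vartheta$. Then $U-C=\sin\vartheta-\frac\lambda2\sin2\vartheta$ is odd in $\vartheta$, while $U'''=-\cos\vartheta+4\lambda\cos2\vartheta$ is even. Along the kink, $Q'=U'''\sqrt{2U}$ and $Q''=2CU''''+W$, where $W=2(U-C)U''''+U'U'''$. With $c_j=\cos j\vartheta$,

$$\begin{aligned}
U'''^3&=3\lambda-(\tfrac34+24\lambda^2)c_1+(6\lambda+48\lambda^3)c_2-(\tfrac14+12\lambda^2)c_3+3\lambda c_4-12\lambda^2c_5+16\lambda^3c_6,\\
2(U-C)U''&=-1-\lambda^2+\tfrac52\lambda c_1+c_2-\tfrac52\lambda c_3+\lambda^2c_4,\\
W&=\tfrac12+2\lambda^2-6\lambda c_1-\tfrac32c_2+11\lambda c_3-6\lambda^2c_4 .
\end{aligned}$$

Odd terms integrate to zero over a period. We obtain $N=6\pi\lambda$ and

$$\begin{aligned}
J&=\int_0^{2\pi}2U\,U'''^3d\phi=12\pi\lambda C,\\
\int QQ'^3dx&=\int_0^{2\pi}2(U-C)U''U'''^3d\phi=-\tfrac{5\pi}4\lambda(1-12\lambda^2),\\
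\int Q'Q''^2dx&=\int_0^{2\pi}U'''(4C^2U''''^2+W^2)\,d\phi=24\pi\lambda C^2+\tfrac{15\pi}2\lambda(1-12\lambda^2).
\end{aligned}$$

For $\lambda\ne0$, Eq. (27) becomes

$$\boxed{\,V=\frac{12\pi\lambda C\,\alpha\epsilon^2}{M\omega^6(\alpha^2+\omega^2)^4}\left[\omega^2-\Gamma-\frac{r(1-r)}{16C}\epsilon^2+O\Big(\frac{1+\omega^2+\epsilon^2}{\alpha\omega}\Big)\right]} \tag{28}$$

with

$$\Gamma=5C+\frac{35(1-12\lambda^2)}{24C}=\frac{5\,[151(A+1)-15A^2-39A^3]}{96\,C\,(A+1)}. \tag{29}$$

By Descartes' rule the cubic has exactly one positive root, $A\approx2.190$. Hence $\Gamma<0$ precisely when $|\lambda|>\lambda_*\approx0.689$.

### B. Direction at low frequency

To compare Eq. (28) with Eq. (18) we need the inequality $\lambda d<0$. An equivalent statement is made without proof in Ref. [5]. The map $(\phi,x,\lambda)\to(-\phi,-x,-\lambda)$ changes the sign of $d$, so we may take $\lambda>0$.

Let $\zeta=mx$, and define $w=w_1+iw_2$ by $\cosh w=(1+ip)/\ell$, with $w_1>0$ and $0<w_2<\pi/2$. By Eq. (3), $K_\zeta$ is $2\pi i$-periodic. In the strip $0<\mathrm{Im}\,\zeta<2\pi$ it has poles at $i\pi/2\pm\bar w$ with residue $-i$, and at $3i\pi/2\pm w$ with residue $i$. At these points $K_\zeta^2$ has double poles with leading coefficient $-1$. Its residues there are $\mp\bar\Lambda$ and $\mp\Lambda$ respectively, where $\Lambda=\coth w-\ell\sinh w$.

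For either function $g$, integration around the strip gives

$$\int g\,d\zeta=-\sum\mathrm{Res}\,(\zeta-i\pi)g,\qquad \int\zeta g\,d\zeta=-\tfrac12\sum\mathrm{Res}\,(\zeta-i\pi)^2g .$$

With $Z=1+w\Lambda$, the result is

$$M=4m\,\mathrm{Re}\,Z,\qquad md=\frac{2w_1w_2}{\pi}+\frac\pi2\,\frac{\mathrm{Im}\,Z}{\mathrm{Re}\,Z}. \tag{30}$$

Put $t_1=\tanh w_1$ and $t_2=\tan w_2$. Since $1/\ell=\cosh w_1\cos w_2$,

$$\Lambda=\frac{t_1(1-t_1^2)-i\,t_2(1+t_2^2)}{t_1^2+t_2^2}.$$

The inequalities $w_1(1-t_1^2)\le t_1\le w_1$ and $w_2\le t_2$ then give

$$-\mathrm{Im}\,Z\ge w_1w_2,\qquad 0<\mathrm{Re}\,Z\le2+t_2^2 .$$

It remains to bound $t_2$. From $\ell^2+p^2=1/A<1$ we get $\sinh w_1>t_2$, and so

$$t_2\sin w_2<\sinh w_1\sin w_2=\frac p\ell=\frac{\sqrt{A-1}}{A+1}\le\frac1{\sqrt8}.$$

Thus $8t_2^4<1+t_2^2$, which forces $t_2^2<3/7$. It follows that $\mathrm{Re}\,Z<17/7<\pi^2/4$, and Eq. (30) gives $d<0$.

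### C. The reversals

We can now state precisely, and prove, the results listed in the Introduction. Fix $\lambda\ne0$ and $\alpha_0>0$.

**(i)** *There are $\epsilon_1,z_*,\omega_1>0$ with the following property. For all $\alpha\ge\alpha_0$ and $0<\epsilon\le\epsilon_1$, the stable drifting kink exists at every frequency, and*

$$\lambda V<0\quad\text{if }\ \omega\sqrt{\omega^2+\alpha^2}\le z_*,\qquad\qquad \lambda V>0\quad\text{if }\ \omega\ge\omega_1 .$$

Existence follows from $\sigma\le\epsilon$. The first inequality follows from Eq. (18) and $\lambda d<0$. The second holds because $\omega^2$ dominates the bracket in Eq. (28). By continuity, $V$ vanishes at some intermediate frequency.

**(ii)** *If $|\lambda|>\lambda_*$, then after reducing $\epsilon_1$ there is $\beta_1$ such that $\lambda V>0$ whenever $\alpha\omega\ge\beta_1$.*

Indeed $\Gamma<0$, so for small $\epsilon$ the explicit terms in the bracket of Eq. (28) exceed $c(1+\omega^2)$. They dominate the error once $\alpha\omega$ is large. Together with **(i)**, this places every zero of $V$ between $c/\alpha$ and $\beta_1/\alpha$.

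**(iii)** *Fix any $\epsilon>0$ for which*

$$\omega_*^2=\Gamma+\frac{3\epsilon^2}{256\,C} \tag{31}$$

*is positive. There is a constant $c_*$, depending also on $\epsilon$, such that for large $\alpha$ we have $\lambda V<0$ on $c_*/\alpha\le\omega\le\omega_*-c_*/\alpha$, and $\lambda V>0$ for all $\omega\ge\omega_*+c_*/\alpha$.*

To see this, note that $|r-\frac14|\lesssim\omega/\alpha$. The bracket in Eq. (28) is therefore $\omega^2-\omega_*^2+O((1+\omega^2)/\alpha\omega)$. For large $c_*$ the error is smaller than $|\omega^2-\omega_*^2|$ on both ranges. For example, $|\lambda|=1/2$ and small $\epsilon$ give $\omega_*\approx1.69$.

**(iv)** *For fixed $\alpha>0$ and $\epsilon\to\infty$, the velocity changes sign at*

$$\omega=\frac{\sqrt{15}}{64\sqrt C}\,\epsilon+O(1). \tag{32}$$

When $\omega$ is comparable to $\epsilon$, the condition $\epsilon^2\le\kappa|z|$ holds for a fixed $\kappa$, and $r=\frac1{16}+O(\omega^{-2})$. The bracket in Eq. (28) is then $\omega^2-15\epsilon^2/(4096C)+O(\epsilon)$, which gives Eq. (32).

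### D. Comparison with collective coordinates

Equation (7) has $\lambda V_{CC}<0$ for all parameters and decays as $\omega^{-6}$. The true velocity decays as $\omega^{-12}$ and has the opposite sign at high frequency.

By **(ii)**, the CC sign is wrong even for an arbitrarily weak drive with $\omega\ll m$, provided $|\lambda|>\lambda_*$ and the damping is strong enough. This includes part of the range $|\lambda|\le1$ studied in Refs. [3,5]. A low frequency alone therefore does not guarantee the validity of Eq. (7). By Eq. (18), small $\epsilon$ and small $\omega\sqrt{\omega^2+\alpha^2}$ do.

The reversal in **(ii)** is present at order $\epsilon^2$, where Eq. (17) involves only the response at frequency $\omega$. It thus requires no harmonic of the drive to lie in the phonon band.

Our estimates do not give numerical values for thresholds such as $\epsilon_1$ and $\beta_0$, and they do not count the zeros of $V$ at intermediate frequencies. They are also not uniform as $\alpha\to0$. We therefore make no claim about the reversal at low damping and strong forcing seen in Refs. [3,5].

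## VI. Conclusions

We have derived the ratchet velocity of the ADSGE kink from the field equation, with controlled errors. The main result is Eq. (28), which gives the velocity in closed form for fast driving or strong damping, at finite amplitude. Its general form, Eq. (27), applies to other periodic potentials through three integrals.

Comparison with the low-frequency limit shows that the asymmetry of the potential does not by itself fix the direction of transport. For every nonzero asymmetry and every positive damping, a weakly driven kink can be reversed by changing only the frequency.
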